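\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Entanglement from exclusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\commeas}{\odot}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\inprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\pow}[1]{^{\bar{\otimes} #1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
\noindent
  We prove a Gleason theorem for composite systems. The tensor product
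  of partial Boolean algebras merely glues together products of
  classical contexts, and has many states that are not quantum. For the
  projections of finitely many properly infinite von Neumann algebras,
  we show that the exclusivity principle (the probabilities of pairwise
  exclusive events add up to at most one) holds precisely for the
  mixtures of partial transposes of quantum states. This fails for
  factors of type $\mathrm{II}_1$. For factors of any type, a normal
  state whose independent copies jointly obey the principle is a single
  partial transpose of a quantum state. As an application, unextendible
  product bases turn out to be universal: by local filtering they
  produce every state whose partial transposes are all positive definite.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Bohrification programme~\cite{hls} proposes to describe a quantum
system in terms of its classical contexts, that is, its commutative
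subalgebras. For a single system two theorems support the proposal. Van
den Berg and Heunen showed that the partial Boolean algebra of
projections is the colimit of its contexts~\cite{bergheunen}. Gleason's
theorem~\cite{gleason,buncewright} adds that, outside type
$\mathrm{I}_2$, a compatible family of probability distributions on the
contexts is the same thing as a quantum state.

Composite systems are a harder test. Partial Boolean algebras have a
natural tensor product, the colimit of all products of local
contexts~\cite{bergheunen,kochen}. Its states are the non-signalling
assignments of probabilities to local measurements, and there are too
many of them: in finite dimensions they include all entanglement
witnesses~\cite{klay,wallach}. Part of this excess is inevitable.
Contexts do not distinguish an algebra from its opposite, so no condition
on contexts can separate quantum states from their partial transposes.
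But the rest of the excess matters too. For two parties it gives no new
correlations~\cite{barnum}, whereas for three it produces correlations
that quantum theory forbids~\cite{acin}. This leaves the question whether
classical contexts can explain how quantum systems compose, without
presupposing a Hilbert space or an algebra for the composite.

We show that they can, by means of the \emph{exclusivity principle}: the
probabilities of pairwise exclusive events add up to at most one, even if
the events share no context. Our main result, Theorem~\ref{thm:main},
concerns any finite number of properly infinite von Neumann algebras,
such as $B(\ell^2)$ or the type $\mathrm{III}$ factors of quantum field
theory. It says that a state of their tensor product obeys the principle
if and only if it is a mixture of partial transposes of quantum states.
Our second result, Theorem~\ref{thm:copies}, removes the mixture and
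covers factors of every type, qubits included: if any number of
independent copies of a normal state obey the principle, then the state
is quantum once each party has chosen between its algebra and the
opposite one. So the inevitable ambiguity is the only one.

The exclusivity principle goes back to Specker, and is also known as
local orthogonality~\cite{cabello,fritz}. On its own it does not
characterize quantum correlations~\cite{afls,almost}. It was known to
exclude particular witnesses, built from unextendible product
bases~\cite{augusiak,fritz}. Abramsky and Barbosa proposed a logical form
of it as a step towards a logical presentation of the Hilbert space
tensor product~\cite{abramskybarbosa}; in the properly infinite case,
Theorem~\ref{thm:main} says exactly which states survive that step. The
closest earlier theorem is due to Frembs and
D{\"o}ring~\cite{frembsdoering}. They recover bipartite quantum states by
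assuming that the measures on contexts dilate coherently to a Hilbert
space, and that the dilation respects time orientations. Here the
existence of both the dilation and the orientations is derived.

The paper is organized as follows. Section~\ref{sec:tensor} describes the
tensor product and its states. Section~\ref{sec:exclusivity} contains the
central argument. It first extracts vectors from the exclusivity
inequalities, using an idea of Yan~\cite{yan}, and then recovers the
multiplication of each party from a computation with $3 \times 3$
matrices. Section~\ref{sec:gleason} deduces the main theorem and shows
that proper infiniteness cannot be omitted. Section~\ref{sec:copies}
treats independent copies. Finally, Section~\ref{sec:upb} dualizes the
central argument to a result about bound entanglement: up to local
filtering and arbitrarily little noise, every state with positive partial
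transposes comes from an unextendible product basis.

\section{Tensor products}
\label{sec:tensor}

The following notion is due to Kochen and Specker~\cite{kochenspecker}.

\begin{definition}
  A \emph{partial Boolean algebra} is a set with a reflexive symmetric
  relation $\commeas$, called commeasurability, constants $0,1$, a
  negation $\lnot$, and operations $\land,\lor$ defined on commeasurable
  pairs. Each pairwise commeasurable subset is required to lie in one that
  is a Boolean algebra under these operations. \emph{Morphisms} preserve
  all of this structure. A \emph{state} is a function to $[0,1]$ that
  restricts to a finitely additive probability measure on each Boolean
  subalgebra.
\end{definition}

The projections of a von Neumann algebra $M$ form a partial Boolean
algebra $\Proj(M)$, with commutation as commeasurability. Observe that
$\Proj(M\op)=\Proj(M)$. For standard facts about von Neumann algebras we
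refer to~\cite{kadisonringrose}. We write $\Mat_d$ for $d \times d$
matrices and $e_{jk}$ for their matrix units. Inner products are linear
in the first variable.

Throughout, $M_1,\dots,M_n$ are nonzero von Neumann algebras, and $V$ is
their algebraic tensor product. By definition~\cite{bergheunen}, the
tensor product
\[
  T = T(M_1,\dots,M_n) = \Proj(M_1) \otimes \cdots \otimes \Proj(M_n)
\]
is the colimit, among partial Boolean algebras, of the Boolean coproducts
$B_1+\cdots+B_n$ of Boolean subalgebras $B_i \subseteq \Proj(M_i)$. An
\emph{event} is a tuple $p=(p_1,\dots,p_n)$ with $p_i \in \Proj(M_i)$; we
also write $p$ for $p_1 \otimes \cdots \otimes p_n \in V$. A function of
events is \emph{multiadditive} when it is additive on orthogonal
projections in each variable.

\begin{proposition}
\label{prop:tensor}
  The partial Boolean algebra $T$ is the union in $V$ of the Boolean
  algebras $\Proj(C_1 \otimes \cdots \otimes C_n)$, where $C_i$ ranges
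  over the finite-dimensional commutative unital *-subalgebras of $M_i$.
  Two elements are commeasurable when one of these algebras contains both.
  The states of $T$ correspond to the nonnegative multiadditive functions
  $\omega$ of events with $\omega(1,\dots,1)=1$.
\end{proposition}
\begin{proof}
  Since $(\bigotimes C_i) \cap (\bigotimes C_i') = \bigotimes (C_i \cap
  C_i')$, each element $x$ of the union lies in a least algebra
  $\bigotimes C_i(x)$. Then $x \commeas y$ if and only if $C_i(x)$
  commutes with $C_i(y)$ for all $i$. A pairwise commeasurable set
  therefore lies in a directed union of the given Boolean algebras, so the
  union is a partial Boolean algebra. A cocone induces a unique function
  on it, by evaluating $x$ in $\bigotimes C_i(x)$, and this function is a
  morphism. As every Boolean algebra is the directed union of its finite
  subalgebras, the union is the colimit $T$. In the same way, a state is a
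  compatible family of probability distributions on the atoms of the
  algebras $\bigotimes C_i$, and compatibility is multiadditivity.
\end{proof}

We need Gleason's theorem in the vector-valued form of Bunce and
Wright~\cite{buncewright}: \emph{if $M$ has no summand of type
$\mathrm{I}_2$, then every bounded function from $\Proj(M)$ to a Banach
space that is additive on orthogonal projections extends uniquely to a
bounded linear map on $M$.}

\begin{lemma}
\label{lem:multilinear}
  If no $M_i$ has a summand of type $\mathrm{I}_2$, then every bounded
  multiadditive function from events to a Banach space extends uniquely to
  a bounded multilinear map on $M_1 \times \cdots \times M_n$.
\end{lemma}
\begin{proof}
  Every positive contraction is a norm limit of convex combinations of
  projections. Hence an extension of such a function $\mu$ is unique, and
  has norm at most $4^n \sup\|\mu\|$. By induction on $n$, each $\mu(p,-)$
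  with $p \in \Proj(M_1)$ has an extension. These extensions are uniformly
  bounded and additive in $p$, so the theorem of Bunce and Wright applies
  with values in the Banach space of bounded $(n-1)$-linear maps.
\end{proof}

Call a state of $T$ \emph{linear} if it has a bounded multilinear
extension. We then regard it as a functional on $V$. It is hermitian, and
nonnegative on tensor products of positive elements.

For $S \subseteq \{1,\dots,n\}$ let $M_i^S$ be $M_i\op$ if $i \in S$, and
$M_i$ otherwise. Let $V_S$ be the algebraic tensor product of the
*-algebras $M_i^S$. All $V_S$ have the same underlying vector space $V$
and the same involution. A positive functional $\varphi$ on $V_S$ has a
GNS representation by bounded operators, because $V_S$ is spanned by
unitaries. It is therefore the same thing as a positive functional on the
maximal C*-tensor product of the $M_i^S$, and it satisfies
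\begin{equation}
\label{eq:bound}
  |\varphi(x_1 \otimes \cdots \otimes x_n)|
  \leq \varphi(1)\, \|x_1\| \cdots \|x_n\|.
\end{equation}
The states of $V_\emptyset$ are the quantum states of the composite
system. Those of $V_S$ are partial transposes of quantum states, as
transposition identifies $B(H)\op$ with $B(H)$.

\begin{definition}
  A state $\omega$ of $T$ is \emph{decomposable} if $\omega=\sum_S
  \varphi_S$, where $\varphi_S$ is a positive functional on $V_S$.
\end{definition}

For two matrix algebras, linear states correspond to positive maps, and
this is the usual notion of decomposability~\cite{stormer}.

\section{Exclusivity}
\label{sec:exclusivity}

\begin{definition}
  Events $p$ and $q$ are \emph{exclusive} if $p_iq_i=0$ for some $i$. An
  \emph{exclusive family} is a finite family of pairwise exclusive events.
  A state $\omega$ of $T$ is \emph{exclusive} if $\sum_{p \in F} \omega(p)
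  \leq 1$ for every exclusive family $F$.
\end{definition}

The party $i$ may depend on the pair of events, so an exclusive family
need not lie in any context. There is also a logical version of the
principle. In a partial Boolean algebra, write $a \leq c$ when $a
\commeas c$ and $a \land c=a$. Following~\cite{abramskybarbosa}, call the
algebra \emph{logically exclusive} if $a \leq c$ and $b \leq \lnot c$
imply $a \commeas b$. Every orthomodular lattice is logically exclusive.
Part (b) of the next proposition is essentially
in~\cite{abramskybarbosa}.

\begin{proposition}
\label{prop:easy}
  Let $\omega$ be a state of $T$.
  \begin{enumerate}
    \item[(a)] If $\omega$ is decomposable, then it is exclusive.
    \item[(b)] If $\omega=\sigma \circ f$ for a morphism $f$ to a
      logically exclusive partial Boolean algebra with a state $\sigma$,
      then $\omega$ is exclusive.
    \item[(c)] Let $\omega$ be exclusive, $F$ an exclusive family, and $q$
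      an event with $p_i \leq q_i$ for all $p \in F$ and all $i$. Then
      $\sum_{p \in F} \omega(p) \leq \omega(q)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  An exclusive family consists of mutually orthogonal projections in each
  $V_S$, which gives (a). For (b), suppose $p_iq_i=0$, and let $c$ be the
  event with $p_i$ in position $i$ and $1$ elsewhere. Then $f(p) \leq f(c)$
  and $f(q) \leq \lnot f(c)$, so $f(p)$ and $f(q)$ are commeasurable and
  disjoint. Thus $f$ sends an exclusive family to disjoint elements of a
  single Boolean subalgebra. For (c), add to $F$ the $2^n-1$ events
  obtained from $q$ by complementing a nonempty set of coordinates. Their
  total probability is $1-\omega(q)$.
\end{proof}

To prove a converse of (a), we give each party extra room, which the
state occupies with probability zero. The next two sections will show
that such room is available in the cases of interest.

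\begin{definition}
  For a linear state $\omega$, let $\omega_d$ be the state of
  $T(\Mat_d(M_1),\dots,\Mat_d(M_n))$ given by
  \[
    \omega_d(X_1,\dots,X_n)=\omega\big((X_1)_{11},\dots,(X_n)_{11}\big).
  \]
  Call $\omega$ \emph{completely exclusive} if every $\omega_d$ is
  exclusive.
\end{definition}

The first step turns inequalities into vectors. It rests on the duality
of Lov{\'a}sz between a graph and its complement~\cite{lovasz}. The idea
of applying exclusivity to an auxiliary quantum system that realizes the
complementary graph is Yan's~\cite{yan}; see also~\cite{amaral,afls}. By
the \emph{lower corner} of $\Mat_3(M)$ we mean
$(1-e_{11})\Mat_3(M)(1-e_{11})$.

\begin{lemma}
\label{lem:vectors}
  Let $\omega$ be completely exclusive. Then there are a Hilbert space $H$
  and a bounded multilinear map $v \colon \Mat_3(M_1) \times \cdots \times
  \Mat_3(M_n) \to H$ such that:
  \begin{enumerate}
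    \item[(a)] $\inprod{v(X)}{v(Y)}=0$ if $X_i$ and $Y_i$ are orthogonal
      projections for some $i$;
    \item[(b)] $v(X)=0$ if some $X_i$ lies in the lower corner;
    \item[(c)] $\inprod{v(X)}{v(e_{11},\dots,e_{11})}=\omega_3(X)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $F$ be any finite set of events of the algebras $\Mat_3(M_i)$. We
  claim that there is a real positive semidefinite matrix $G$, indexed by
  $\{0\} \sqcup F$, with
  \begin{equation}
  \label{eq:gram}
    G_{00}=1, \quad G_{0p}=G_{pp}=\omega_3(p), \quad
    G_{pq}=0 \text{ for distinct exclusive } p,q.
  \end{equation}
  The real symmetric solutions of~\eqref{eq:gram} form a coset $G^0+L$,
  where $L$ consists of the symmetric matrices supported on pairs of
  distinct nonexclusive events. Matrices in $L$ have trace zero, and
  positive semidefinite matrices of bounded trace form a compact set. So
  the sum of $L$ and the positive semidefinite cone is a closed convex
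  cone.

  If the claim fails, then $G^0$ lies outside this cone. Separation gives
  a positive semidefinite $Z$, orthogonal to $L$, with $\tr(ZG^0)<0$.
  Adding a small multiple of the identity makes $Z$ positive definite. It
  is then the Gram matrix of nonzero vectors $z_0$ and $z_p$ in $\R^D$,
  where $D=|F|+1$. After scaling and rotating, $z_0$ is the first standard
  basis vector. Let $r_p \in \Mat_D$ be the projection onto $z_p$. Then
  $r_pr_q=0$ for distinct nonexclusive $p,q$, and completing squares gives
  \[
    0 > \tr(ZG^0)
    = 1+\sum_{p \in F} \omega_3(p)\big(2\inprod{z_0}{z_p}+\|z_p\|^2\big)
    \geq 1-\sum_{p \in F} \omega_3(p)\,(r_p)_{11}.
  \]
  But the events $(r_p \otimes p_1,\, 1 \otimes p_2, \dots, 1 \otimes
  p_n)$ of the algebras $\Mat_D \otimes \Mat_3(M_i)$ form an exclusive
  family, and $\omega_{3D}$ gives them the probabilities
  $\omega_3(p)\,(r_p)_{11}$. This contradiction proves the claim.

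  The entries of $G$ lie in $[-1,1]$. By Tychonoff's theorem there is
  therefore a positive semidefinite kernel satisfying~\eqref{eq:gram} for
  all events at once. Realize it by a unit vector $\Omega$ and vectors
  $v(p)$ in a complex Hilbert space. Thus
  \[
    \|v(p)\|^2=\inprod{v(p)}{\Omega}=\omega_3(p),
  \]
  and exclusive events have orthogonal vectors. (An event that is
  exclusive with itself has a zero coordinate, and hence vector $0$.)

  If $F$ is an exclusive family of total probability $1$, then
  $u=\sum_{p \in F} v(p)$ satisfies $\|u\|^2=\inprod{u}{\Omega}=1$, so
  $u=\Omega$. In particular $v(e_{11},\dots,e_{11})=\Omega$. Given $p$,
  apply the same observation to the $2^n$ events obtained from $p$ by
  complementing any set of coordinates. Apply it again after splitting $p$
  into two events along one coordinate. Comparing the results shows that
  $v$ is multiadditive, so Lemma~\ref{lem:multilinear} extends it to a
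  bounded multilinear map. Properties (a)--(c) hold when all arguments are
  projections, and follow in general by linearity and continuity.
\end{proof}

Vectors for events are much less than operators for events: they also
exist for the `almost quantum' correlations of~\cite{almost}. The second
step closes this gap. By a theorem of Goldstein~\cite{goldstein}, a
bounded bilinear form on a C*-algebra that vanishes on orthogonal
self-adjoint pairs has the shape $\varphi(yx)+\psi(xy)$. We need
positivity of the parts, for all parties simultaneously. So instead of
using that theorem, we show directly that the extra room makes each part
a restriction of the form itself. In the rest of this section we identify
$M$ with the upper corner $e_{11}\Mat_3(M)e_{11}$.

\begin{lemma}
\label{lem:forms}
  Let $M$ be a von Neumann algebra and $B$ a bounded bilinear form on
  $\Mat_3(M)$. Suppose that $B$ vanishes on pairs of orthogonal
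  projections, and whenever one argument lies in the lower corner. Then,
  for all $x,y \in M$,
  \begin{align}
    B(ye_{12},\, e_{21}x) & = B(e_{12},\, e_{21}yx), \label{eq:left} \\
    B(e_{21}y,\, xe_{12}) & = B(e_{21},\, xye_{12}), \label{eq:right} \\
    B(e_{11},\, x) & = B(e_{12},\, e_{21}x)+B(e_{21},\, xe_{12}).
    \label{eq:sum}
  \end{align}
\end{lemma}
\begin{proof}
  Let $U,W \in (1-e_{11})\Mat_3(M)e_{11}$ satisfy $U^*U=W^*W=e_{11}$ and
  $U^*W=0$. For $s,t \in \C$ put
  \[
    a=e_{11}+tU, \qquad b=-\bar{t}e_{11}+U+sW.
  \]
  Then $a^*b=0$, while $a^*a$ and $b^*b$ are positive multiples of
  $e_{11}$. So for any projections $f,g \in M$, the elements $afa^*$ and
  $bgb^*$ are multiples of orthogonal projections. Hence
  $B(afa^*,bgb^*)=0$, and by linearity and continuity this holds for all
  $f,g \in M$. Modulo the lower corner,
  \begin{align*}
    afa^* & \equiv f+t\,Uf+\bar{t}\,fU^*, \\
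    bgb^* & \equiv t\bar{t}\,g-t\,(U+sW)g-\bar{t}\,g(U^*+\bar{s}W^*).
  \end{align*}
  Thus $B(afa^*,bgb^*)$ is a polynomial in $t,\bar{t},s,\bar{s}$ that
  vanishes identically. Its coefficients at $t\bar{t}$, $t\bar{t}s$ and
  $t\bar{t}\bar{s}$ give
  \begin{gather}
    B(f,g)=B(fU^*,Ug)+B(Uf,gU^*), \label{eq:coeff1} \\
    B(fU^*,Wg)=0, \qquad B(Uf,gW^*)=0. \label{eq:coeff2}
  \end{gather}
  Taking $U=e_{21}$, $W=e_{31}$ and $f=e_{11}$ in~\eqref{eq:coeff1}
  proves~\eqref{eq:sum}.

  Next let $u$ be a unitary of $M$, and apply~\eqref{eq:coeff2} to
  \[
    U=(e_{21}u+e_{31})/\sqrt{2}, \qquad W=(e_{21}u-e_{31})/\sqrt{2}.
  \]
  The cross terms vanish, by~\eqref{eq:coeff2} for the pairs
  $(e_{21},e_{31})$ and $(e_{31},e_{21})$. What remains is
  \begin{align*}
    B(fu^*e_{12},\, e_{21}ug) & = B(fe_{13},\, e_{31}g), \\
    B(e_{21}uf,\, gu^*e_{12}) & = B(e_{31}f,\, ge_{13}).
  \end{align*}
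  So for fixed $f$ and $g$ the left-hand sides do not depend on $u$:
  \[
    B(fu^*e_{12},\, e_{21}ug)=B(fe_{12},\, e_{21}g), \quad
    B(e_{21}uf,\, gu^*e_{12})=B(e_{21}f,\, ge_{12}).
  \]
  Setting $f=u$ in the first equation and $f=u^*$ in the second
  gives~\eqref{eq:left} and~\eqref{eq:right} for unitary $y$. This
  suffices, because unitaries span $M$.
\end{proof}

Combining the two steps gives the result on which the rest of the paper
depends. It puts no restriction on the algebras $M_i$.

\begin{theorem}
\label{thm:core}
  A linear state of $T$ is decomposable if and only if it is completely
  exclusive.
\end{theorem}
\begin{proof}
  If $\omega=\sum_S \varphi_S$ is decomposable, then so is $\omega_d$:
  compose each $\varphi_S$ with compression by $e_{11} \otimes \cdots
  \otimes e_{11}$. Hence $\omega_d$ is exclusive by
  Proposition~\ref{prop:easy}(a).

  Conversely, let $\omega$ be completely exclusive, take $v$ from
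  Lemma~\ref{lem:vectors}, and consider
  \[
    \inprod{v(X_1,\dots,X_n)}{v(Y_1^*,\dots,Y_n^*)}.
  \]
  As a function of one pair $(Y_i,X_i)$, with all other arguments fixed
  arbitrarily, this satisfies the hypotheses of Lemma~\ref{lem:forms}. For
  each $S$ define a linear map $\xi_S \colon V \to H$ by
  \[
    \xi_S(x_1 \otimes \cdots \otimes x_n)=v(X_1,\dots,X_n), \qquad
    X_i=\begin{cases}
          e_{21}x_i & \text{if } i \notin S, \\
          x_ie_{12} & \text{if } i \in S,
        \end{cases}
  \]
  and put $\varphi_S(x)=\inprod{\xi_S(x)}{\xi_S(1)}$. Let $x$ and $y$ be
  elementary tensors. We rewrite $\inprod{\xi_S(x)}{\xi_S(y)}$ one party at
  a time. For $i \notin S$, equation~\eqref{eq:left} replaces the pair
  $(x_i,y_i)$ by $(y_i^*x_i,1)$. For $i \in S$, equation~\eqref{eq:right}
  replaces it by $(x_iy_i^*,1)$. Therefore
  \[
    \inprod{\xi_S(x)}{\xi_S(y)}=\varphi_S(y^*x),
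  \]
  with the product taken in $V_S$. By sesquilinearity this holds for all
  $x,y \in V$, so $\varphi_S$ is positive on $V_S$. Finally,
  Lemma~\ref{lem:vectors}(c) and equation~\eqref{eq:sum}, applied to each
  party in turn, give
  \[
    \omega(x)=\inprod{v(x_1,\dots,x_n)}{v(e_{11},\dots,e_{11})}
    =\sum_S \varphi_S(x)
  \]
  for every elementary tensor $x$.
\end{proof}

\section{Gleason's theorem}
\label{sec:gleason}

In a properly infinite algebra every state leaves a large corner almost
unoccupied. This leads to our main result.

\begin{theorem}
\label{thm:main}
  Let $M_1,\dots,M_n$ be properly infinite von Neumann algebras. For a
  state $\omega$ of $T=\Proj(M_1) \otimes \cdots \otimes \Proj(M_n)$, the
  following are equivalent:
  \begin{enumerate}
    \item[(a)] $\omega$ is exclusive;
    \item[(b)] $\omega=\sigma \circ f$ for a morphism $f$ to a logically
      exclusive partial Boolean algebra with a state $\sigma$;
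    \item[(c)] $\omega=\inprod{f(-)\Omega}{\Omega}$ for a morphism $f
      \colon T \to \Proj(B(H))$ and a unit vector $\Omega$ in a Hilbert
      space $H$;
    \item[(d)] $\omega$ is decomposable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (d). The multiplications of the $V_S$ agree on each algebra
  $\bigotimes C_i$ of Proposition~\ref{prop:tensor}. So the direct sum of
  the GNS representations of the $\varphi_S$ restricts to a morphism on
  $T$, and the sum of the cyclic vectors gives (c). Clearly (c) implies
  (b), and (b) implies (a) by Proposition~\ref{prop:easy}(b).

  Assume (a). By Lemma~\ref{lem:multilinear} the state $\omega$ is linear,
  and by Theorem~\ref{thm:core} it suffices to prove that each $\omega_d$
  is exclusive. Fix a positive integer $k$, and consider one party $i$. The
  unit of $M_i$ is a sum of $k$ orthogonal projections equivalent to $1$.
  One of them, say $q$, has $\omega(1,\dots,q,\dots,1) \leq 1/k$. Write
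  $q=q_1+\cdots+q_d$ with each $q_j$ equivalent to $1$. Choose $w$ with
  $w^*w=q$ and $ww^*=q_1$, and put $s_1=1-q+w$. For $j \geq 2$ let $s_j$ be
  an isometry with range projection $q_j$. Then $s_1,\dots,s_d$ are
  isometries with orthogonal ranges, so
  \[
    \theta_i \colon \Mat_d(M_i) \to M_i, \qquad
    \theta_i(X)=\sum_{j,l} s_jX_{jl}s_l^*,
  \]
  is a *-homomorphism. Since $(1-q)s_1=1-q$, and $(1-q)s_j=0$ for $j \geq
  2$, we have
  \[
    (1-q)\,\theta_i(X)\,(1-q)=(1-q)\,X_{11}\,(1-q).
  \]
  Let $\rho$ be the functional on $M_i$ obtained from $\omega$ by fixing
  positive contractions in the other variables. It is positive, with
  $\rho(1) \leq 1$ and $\rho(q) \leq 1/k$. As
  $y-(1-q)y(1-q)=qy+(1-q)yq$, the Cauchy--Schwarz inequality shows that
  compressing $y$ by $1-q$ changes $\rho(y)$ by at most
  $2\|y\|/\sqrt{k}$. Hence $|\rho(\theta_i(X))-\rho(X_{11})| \leq
  4/\sqrt{k}$ for every projection $X$. Changing one variable at a time, we
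  find
  \[
    |\omega(\theta_1(p_1),\dots,\theta_n(p_n))-\omega_d(p)|
    \leq 4n/\sqrt{k}
  \]
  for every event $p$ of the algebras $\Mat_d(M_i)$. The maps $\theta_i$
  send an exclusive family $F$ to an exclusive family. Therefore $\sum_{p
  \in F} \omega_d(p) \leq 1+4n|F|/\sqrt{k}$. Now let $k \to \infty$.
\end{proof}

In particular, if such systems are composed into any orthomodular lattice
whatsoever, then every state of that lattice is decomposable on product
events.

\subsection{Variations}

Call a state of $T$ \emph{normal} if it is completely additive in each
variable. A linear state is normal precisely when it is a normal
functional in each variable. Suppose that a positive functional $\varphi$
on $V_S$ is normal in each variable. Then so is $\varphi(y^*(-)y)$ for
each $y \in V_S$, and hence the GNS representation of $\varphi$ is normal
on each $M_i^S$. This lets us put Theorem~\ref{thm:main} in the form of
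the Born rule. For an event $p$ of the algebras $B(H_i)$, let $p^S$ be the
operator $p_1 \otimes \cdots \otimes p_n$ with the factors in $S$
transposed, with respect to fixed orthonormal bases.

\begin{corollary}
\label{cor:born}
  Let $M_i=B(H_i)$, with every $H_i$ infinite-dimensional. A normal state
  $\omega$ of $T$ is exclusive if and only if $\omega(p)=\sum_S
  \tr(\rho_S\,p^S)$ for positive trace class operators $\rho_S$ on $H_1
  \otimes \cdots \otimes H_n$.
\end{corollary}
\begin{proof}
  A state of this form is decomposable. Conversely, if $\omega=\sum_S
  \varphi_S$, then $0 \leq \varphi_S \leq \omega$ on tensor products of
  positive elements. So $\varphi_S$ is normal in each variable. Commuting
  normal unital representations of the $B(H_i)$ are jointly equivalent to a
  multiple of their representations on $H_1 \otimes \cdots \otimes H_n$,
  and the GNS vector then provides $\rho_S$.
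\end{proof}

Next, suppose that each party chooses finitely many measurements, that is,
finite partitions of its unit into projections. A state then yields a
table of joint outcome probabilities. Such a table is a \emph{commuting
operator correlation} if it arises from a unit vector and projective
measurements on one Hilbert space, those of different parties commuting.
The following shows that exclusivity removes all post-quantum correlations
of the kind found in~\cite{acin}.

\begin{corollary}
  For any number of parties, the tables that arise from exclusive states
  on properly infinite algebras are exactly the commuting operator
  correlations.
\end{corollary}
\begin{proof}
  One inclusion is Theorem~\ref{thm:main}(c). For the other, let $N_i$ be
  the von Neumann algebra generated by the measurements of party $i$. Take
  $M_i=B(\ell^2) \,\bar\otimes\, N_i$, and tensor the given vector with a
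  unit vector in each copy of $\ell^2$.
\end{proof}

Theorem~\ref{thm:main} has no variation for finite algebras. The
obstruction is that a trace lets a party act from both sides.

\begin{proposition}
\label{prop:finite}
  Let $M_1$ and $M_2$ contain unital copies of $\Mat_{50}$, and let $M_1$
  be finite. Then $T(M_1,M_2)$ has an exclusive state that is not
  decomposable. Consequently, for two infinite-dimensional factors, all
  exclusive states are decomposable if and only if neither factor has type
  $\mathrm{II}_1$.
\end{proposition}
\begin{proof}
  We use a bound entangled state from~\cite{hphh}. Write
  $\Mat_{50}=\Mat_2 \otimes \Mat_{25}$, and order the factors of
  $\Mat_{50} \otimes \Mat_{50}$ as $\Mat_2 \otimes \Mat_2 \otimes
  (\Mat_{25} \otimes \Mat_{25})$. With $\zeta$ a primitive $25$th root of
  unity, let $U$ be the unitary $\sum_{j,k} \zeta^{jk} e_{jk} \otimes
  e_{kj}$, and put
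  \begin{align*}
    G & = e_{12} \otimes e_{12} \otimes U+e_{21} \otimes e_{21} \otimes U^*, \\
    P & = (e_{11} \otimes e_{11}+e_{22} \otimes e_{22}) \otimes 1, \\
    Q & = (e_{11} \otimes e_{22}+e_{22} \otimes e_{11}) \otimes
          \textstyle\sum_j e_{jj} \otimes e_{jj}.
  \end{align*}
  Let $\Gamma$ denote transposition of the second party. It fixes $P$ and
  $Q$, and we have $G^2=P$ and $(G^\Gamma)^2=25Q$. So $\rho=P+G+5Q$ and
  $\rho^\Gamma$ are both positive. Let $Z_i$ be $e_{11}-e_{22}$ in the copy
  of $\Mat_2$ belonging to party $i$, and put
  \[
    W=1-\tfrac{4}{5}G-\tfrac{3}{5}Z_1Z_2.
  \]
  Then $\tr(\rho W)=1500-\frac{4}{5} \cdot 1250-\frac{3}{5} \cdot 1000<0$.

  Write $M_i=\Mat_{50} \otimes N_i$. Let $f_i$ be the product of the
  normalized trace and a state of $N_i$, chosen so that $f_1$ is a trace.
  Put $f=f_1 \otimes f_2$ and $\omega(x)=f(xW)$ for $x \in V$. Then
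  $\omega(1)=1$ and $\omega(\rho)<0$. Since $\rho$ is positive in every
  $V_S$, the functional $\omega$ is not decomposable.

  To see that it is an exclusive state, it suffices to prove $\omega(r)
  \geq 0$ whenever $r$ is a projection in both $V_\emptyset$ and
  $V_{\{1\}}$. Indeed, this covers events as well as $1-\sum_{p \in F} p$
  for exclusive families $F$. Equip $V_\emptyset$ with the semi-inner
  product $\inprod{x}{y}=f(y^*x)$. As $f(ax)=f(xa)$ for $a \in \Mat_{50}
  \otimes \Mat_{50}$, the operators $Ax=xG$ and $Jx=Z_1xZ_2$ are symmetric.
  They anticommute, $A^2$ is idempotent, and $J^2=1$. Hence
  $\frac{4}{5}A+\frac{3}{5}J$ is a contraction. Now $\inprod{r}{r}=f(r)$
  and $\inprod{Ar}{r}=f(rG)$. Writing $r=\sum_k a_k \otimes b_k$, we also
  get
  \begin{align*}
    \inprod{Jr}{r}
    & = \sum_{k,l} f_1(a_kZ_1a_l)\,f_2(b_kb_lZ_2) \\
    & = \sum_{k,l} f_1(a_la_kZ_1)\,f_2(b_kb_lZ_2)
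      = f(rZ_1Z_2),
  \end{align*}
  because $f_1$ is a trace and $r$ is idempotent in $V_{\{1\}}$. Therefore
  $\omega(r)=\inprod{(1-\frac{4}{5}A-\frac{3}{5}J)r}{r} \geq 0$.

  The last statement follows from Theorem~\ref{thm:main}, since an
  infinite-dimensional factor contains $\Mat_{50}$ unitally, and is either
  of type $\mathrm{II}_1$ or properly infinite.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:main} assumes that each party is quantum on its own, so
  it does not conflict with the fact that almost quantum correlations obey
  the exclusivity principle~\cite{almost}. It shows that those which are
  not commuting operator correlations cease to obey it once they are
  extended to all local projections, if they can be extended at all. Also,
  the theorem is about states. It does not claim that some logical tensor
  product is isomorphic to the projection lattice of a tensor product of
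  von Neumann algebras.
\end{remark}

\section{Independent copies}
\label{sec:copies}

Exclusivity is a convex condition, so it cannot prevent different sets $S$
from being mixed. We now show that independent repetition of an experiment
does prevent this, and that it also supplies the room that finite algebras
lack. In this section each $M_i$ is assumed to be a factor or to have no
summand of type $\mathrm{I}_2$. Then the spatial tensor powers
$M_i\pow{k}$ have no such summand for $k \geq 2$.

\begin{definition}
  Let $\omega$ be a normal state of $T$, and $k \geq 2$. A \emph{$k$th
  power} of $\omega$ is a normal state $\omega^k$ of
  $T(M_1\pow{k},\dots,M_n\pow{k})$ such that
  \[
    \omega^k\Big(\bigotimes_{l=1}^k p_{1l},\dots,
    \bigotimes_{l=1}^k p_{nl}\Big)
    =\prod_{l=1}^k \omega(p_{1l},\dots,p_{nl})
  \]
  for all $p_{il} \in \Proj(M_i)$. Call $\omega$ \emph{repeatable} if it has
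  an exclusive $k$th power for every $k \geq 2$.
\end{definition}

Thus each party may measure its $k$ systems jointly. Powers are linear by
Lemma~\ref{lem:multilinear}. So a repeatable state is linear too, being a
restriction of its square. The product formula then holds for arbitrary
elements in place of the $p_{il}$. By normality in each variable, it
follows that powers are unique, and that $\omega^{km}$ is the $m$th power
of $\omega^k$. In particular, powers of repeatable states are repeatable.

\begin{lemma}
\label{lem:qubit}
  If a positive functional $\rho$ on a von Neumann algebra $M$ is not
  tracial, then $M$ contains a system of $2 \times 2$ matrix units
  $g_{ab}$, not necessarily unital, with $\rho(g_{11})>\rho(g_{22})$ and
  $\rho(g_{12})=\rho(g_{21})=0$.
\end{lemma}
\begin{proof}
  Otherwise, diagonalizing density matrices shows that $\rho$ is tracial on
  each copy of $\Mat_2$ in $M$. Then it vanishes on all partial isometries
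  with orthogonal initial and final projections. Let $p$ be a projection.
  By polar decomposition and the spectral theorem, $(1-p)Mp$ lies in the
  closed span of such partial isometries. So
  $\rho(xp)=\rho(pxp)=\rho(px)$ for all $x$, which makes $\rho$ tracial.
\end{proof}

\begin{proposition}
\label{prop:repeatable}
  Every repeatable state is decomposable.
\end{proposition}
\begin{proof}
  Let $I$ be the set of those $i$ for which $\omega$ is not tracial in the
  $i$th variable. For $i \in I$, choose projections $q^i_j \in M_j$, for $j
  \neq i$, such that the functional $\rho_i$ on $M_i$ obtained by inserting
  them in $\omega$ is not tracial. Lemma~\ref{lem:qubit} gives matrix units
  $g^i_{ab}$ on which $\rho_i$ is diagonal, with values $\lambda_i>\mu_i
  \geq 0$.

  Fix projections $z_j \in M_j$ for $j \notin I$. We first show that
  $\omega(-,z)$, as a function of the variables in $I$, is a nonnegative
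  multiple of a decomposable state. We may assume that $I$ is nonempty and
  $\omega(1,z)>0$. Let $m \geq d \geq 2$. Define words $w_1,\dots,w_d \in
  \{1,2\}^m$ by letting $w_1$ have the letter $1$ everywhere, and letting
  $w_a$ have it only in position $a$ when $a \geq 2$. The elements
  \[
    G^i_{ab}=\bigotimes_{l=1}^m g^i_{w_a(l)\,w_b(l)} \in M_i\pow{m}
  \]
  form a system of $d \times d$ matrix units. The functional
  $\rho_i^{\otimes m}$ is diagonal on them, with value $\lambda_i^m$ at
  $G^i_{11}$, and $\lambda_i\mu_i^{m-1}$ at $G^i_{aa}$ for $a \geq 2$.

  Take $k=1+m|I|$ copies, divided into one copy and a block of $m$ copies
  for each $i \in I$. For $j \in I$ define a *-homomorphism $\theta_j
  \colon \Mat_d \otimes M_j \to M_j\pow{k}$ as follows. The image of
  $e_{ab} \otimes x$ has $x$ on the first copy, $G^j_{ab}$ on block $j$, and
  $(q^i_j)^{\otimes m}$ on each block $i \neq j$. For $j \notin I$ let the
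  projection $\tilde{z}_j$ have $z_j$ on the first copy, and
  $(q^i_j)^{\otimes m}$ on each block $i$. By the product formula,
  \[
    \lim_{m \to \infty}
    \frac{\omega^k\big((\theta_i(X_i))_{i \in I},\,\tilde{z}\big)}
         {\prod_{i \in I} \lambda_i^m}
    =\omega\big(((X_i)_{11})_{i \in I},\,z\big).
  \]
  Let $F$ be an exclusive family for the algebras $\Mat_d(M_i)$ with $i \in
  I$. Proposition~\ref{prop:easy}(c) gives $\sum_{p \in F}
  \omega^k(\theta(p),\tilde{z}) \leq \omega^k(\theta(1),\tilde{z})$. In the
  limit, this says that $\omega(-,z)/\omega(1,z)$ is completely exclusive.
  So it is decomposable by Theorem~\ref{thm:core}.

  It remains to include the variables $j \notin I$. Let $E_j \colon M_j \to
  M_j$ be the centre-valued trace on the finite summand, and zero on the
  properly infinite summand. Every positive tracial functional $\tau$ on
  $M_j$ satisfies $\tau=\tau \circ E_j$, by Dixmier's approximation
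  theorem~\cite[Section~8.3]{kadisonringrose}. Hence applying $E_j$ in the
  $j$th variable does not change $\omega$. For each nonzero central
  projection $c$ of $M_j$, choose a character $\chi_c$ of the centre with
  $\chi_c(c)=1$. Along the directed set of finite partitions of $1$ into
  such projections, $\sum_c \chi_c(E_jx)\,c$ converges in norm to $E_jx$.
  So $\omega$ is the pointwise limit of the functionals
  \[
    x_1 \otimes \cdots \otimes x_n \mapsto
    \sum_{c} \omega\big((x_i)_{i \in I},\,c\big)
    \prod_{j \notin I} \chi_{c_j}(E_jx_j),
  \]
  where $c=(c_j)_{j \notin I}$ runs through a product of such partitions.
  By the first part, each of these is a sum over $S$ of positive
  functionals on $V_S$. By~\eqref{eq:bound} the summands converge pointwise
  along a subnet, and their limits decompose $\omega$.
\end{proof}

The last ingredient is that a state with decomposable powers needs only
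one set $S$. For two matrix algebras this is a theorem of
M{\"u}ller-Hermes~\cite{muellerhermes}. The proof below obtains the
general case from a variance estimate.

\begin{theorem}
\label{thm:copies}
  Let each $M_i$ be a factor or have no summand of type $\mathrm{I}_2$. A
  normal state of $T$ is repeatable if and only if, for some $S$, it extends
  to a state of the C*-algebra $M_1^S \otimes_{\max} \cdots \otimes_{\max}
  M_n^S$.
\end{theorem}
\begin{proof}
  If $\omega$ has such an extension, its GNS representation consists of
  commuting normal representations $\pi_i$ of the $M_i^S$, with cyclic
  vector $\Omega$. The commuting normal representations $\pi_i\pow{k}$ and
  the vector $\Omega^{\otimes k}$ define a $k$th power, which is exclusive
  by Proposition~\ref{prop:easy}(a).

  Conversely, let $\omega$ be repeatable. Apply
  Proposition~\ref{prop:repeatable} to $\omega^k$ and restrict to algebraic
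  tensor powers. This gives
  \[
    \omega^{\otimes k}=\sum_{R \subseteq \{1,\dots,n\}} \varphi_{k,R},
  \]
  where $\varphi_{k,R}$ is a positive functional on $V_R^{\otimes k}$.
  Suppose that $\omega$ is not positive on $V_S$. We claim that
  $\varphi_{k,S}(1) \to 0$ as $k \to \infty$. Since $\sum_R
  \varphi_{k,R}(1)=1$, this cannot hold for all $S$, so the claim finishes
  the proof.

  As $\omega$ is hermitian, there is an element $h=y^*y$ of $V_S$ with
  $\omega(h)=-1$. Put $g=1+h$, so that $g^*=g$ and $\omega(g)=0$. For $x \in
  V$, let $x^{(l)} \in V^{\otimes k}$ have $x$ in the $l$th factor and $1$
  elsewhere, and let $\bar{x}=\frac{1}{k}\sum_l x^{(l)}$. Writing $\cdot_R$
  for the multiplication of $V_R$ and its powers, we have
  \[
    \bar{g} \cdot_R \bar{g}
    =\frac{1}{k^2}\sum_{l \neq l'} g^{(l)}g^{(l')}
    +\frac{1}{k^2}\sum_l (g \cdot_R g)^{(l)}.
  \]
  The first sum is an element of $V^{\otimes k}$ that does not depend on
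  $R$, and $\omega^{\otimes k}$ vanishes on it. By~\eqref{eq:bound}, the
  values of $\varphi_{k,R}$ on the terms of the second sum are bounded
  independently of $k$. Hence
  \[
    \sum_R \varphi_{k,R}(\bar{g} \cdot_R \bar{g})=O(1/k).
  \]
  All summands are nonnegative. The one for $R=S$ is at least
  $\varphi_{k,S}(1)$, because $\bar{g} \cdot_S
  \bar{g}-1=2\bar{h}+\bar{h} \cdot_S \bar{h}$ is a sum of elements $x^*x$ of
  $V_S^{\otimes k}$. This proves the claim.
\end{proof}

Arguing as in Corollary~\ref{cor:born}, we obtain the usual composition
rule of quantum mechanics.

\begin{corollary}
  Let $M_i=B(H_i)$ for nonzero Hilbert spaces of arbitrary dimensions. A
  normal state $\omega$ of $T$ is repeatable if and only if there are one
  set $S$ and a density operator $\rho$ on $H_1 \otimes \cdots \otimes H_n$
  with $\omega(p)=\tr(\rho\,p^S)$. \qed
\end{corollary}

\section{Unextendible product bases}
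\label{sec:upb}

In this final section $n \geq 2$ and $M_i=\Mat_{d_i}$. Let $\Gamma_S$
denote transposition of the parties in $S$; it is a *-isomorphism $V_S \to
V_\emptyset$. Let $\cP$ be the cone of those $\rho \in V$ for which all
partial transposes $\Gamma_S(\rho)$ are positive, including
$\Gamma_\emptyset(\rho)=\rho$.

Consider an orthonormal set of product vectors in some space $\C^{D_1}
\otimes \cdots \otimes \C^{D_n}$, and call the projection $r$ onto its
orthocomplement its \emph{remainder}. The set is an \emph{unextendible
product basis} if $r \neq 0$ and the range of $r$ contains no nonzero
product vector. Bennett et al.~\cite{upb} found such sets in $\C^3 \otimes
\C^3$, and observed that $r/\tr(r)$ is then an entangled state with
positive partial transposes. A \emph{local filtering} of $r$ is an operator
$KrK^*$, where $K=K_1 \otimes \cdots \otimes K_n$ for linear maps $K_i
\colon \C^{D_i} \to \C^{d_i}$.

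This construction looks very special. Leinaas, Myrheim and Sollid found
numerically that its local filterings account for all entangled elements of
$\cP$ of rank four on $\C^3 \otimes \C^3$~\cite{lms}, which was proved
in~\cite{chendjokovic,skowronek}. If the dimensions $D_i$ may be large, it
accounts for the entire interior of $\cP$, for any number of parties of any
dimensions.

\begin{theorem}
\label{thm:upb}
  The local filterings of remainders of unextendible product bases form a
  dense convex subcone of $\cP$. It contains every operator whose partial
  transposes are all positive definite.
\end{theorem}
\begin{proof}
  Let $\cU_0$ be the set in the statement, and let $\cU$ be the set of local
  filterings of remainders of arbitrary orthonormal sets of product vectors.
  Partial transposes of remainders are remainders, and partial transposes of
  local filterings are local filterings of partial transposes. So $\cU_0
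  \subseteq \cU \subseteq \cP$.

  Both $\cU$ and $\cU_0$ are closed under nonnegative multiples. They are
  also closed under sums. Indeed, given two sets with remainders $r$ and
  $r'$, place them in $\bigotimes_i (\C^{D_i} \oplus \C^{D_i'})$, and add
  the standard bases of the $2^n-2$ mixed summands. The remainder becomes $r
  \oplus r'$, and filtering by the maps $(K_i \; K_i')$ gives
  $KrK^*+K'r'K'^*$. The components of a product vector in the $2^n$ summands
  are product vectors, so the new set is unextendible if both given sets
  are.

  Next, $\cU_0=\cU$. An unextendible product basis exists in $\C^3 \otimes
  \C^3 \otimes \C \otimes \cdots \otimes \C$, and filtering by maps of rank
  one shows that $\cU_0$ contains every projection onto a product vector.
  Extending an arbitrary orthonormal set of product vectors to a maximal one
  writes its remainder as a sum of such projections and at most one
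  remainder of an unextendible product basis. All its local filterings
  therefore lie in $\cU_0$.

  Now let $\omega$ be a nonzero hermitian functional on $V$ that is
  nonnegative on $\cU$. It is nonnegative on events. Hence $0 \leq \omega(p)
  \leq \omega(1)$ for every event $p$, and since events span $V$, we can
  rescale $\omega$ to a linear state of $T$. Let $F$ be an exclusive family
  for the algebras $\Mat_d \otimes \Mat_{d_i}$. Splitting each projection
  $p_i$ into projections of rank one shows that $r=1-\sum_{p \in F} p$ is a
  remainder. With $K_i \colon \C^d \otimes \C^{d_i} \to \C^{d_i}$ the first
  coordinate map, we get
  \[
    1-\sum_{p \in F} \omega_d(p)=\omega(KrK^*) \geq 0.
  \]
  Thus $\omega$ is completely exclusive, and hence decomposable by
  Theorem~\ref{thm:core}. Elements of $\cP$ are positive in every $V_S$, so
  $\omega$ is nonnegative on $\cP$. By the separation theorem, $\cU$ is
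  dense in $\cP$. Finally, a convex subset of a finite-dimensional space
  contains the interior of its closure, and an operator whose partial
  transposes are all positive definite is interior to $\cP$.
\end{proof}

Dually, every indecomposable entanglement witness is negative on a local
filtering of the state of some unextendible product basis. We have made no
attempt to bound the dimensions $D_i$, and we do not know which points on
the boundary of $\cP$ are reached exactly.

\end{document}
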